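\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Weak Localization in a Resistive Circuit down to Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the weak localization correction for a diffusive wire whose electrons interact with the voltage fluctuations of a series resistor $R$. We work below the Thouless energy, keep Fermi statistics, and sum the logarithmic interaction corrections to all orders. While the conductance is large compared with $e^2/h$, the magnetoconductance has a closed form for every $R$. The environment shifts the decay rate of the Cooperon by a \emph{negative} amount, so the weak localization dip narrows on cooling. At lower temperatures a magnetic field that is not too weak only rescales the temperature, and this determines the magnetoconductance as $T\to0$. For small $R$ we also obtain the whole crossover in the weakest fields. It ends at $T=0$ with a mean conductance that doubles when time-reversal symmetry is broken.
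\end{abstract}

\maketitle

The experiment of Mohanty, Jariwala, and Webb \cite{MJW} raised the question whether an electromagnetic environment can limit the interference of time-reversed electron paths at absolute zero. Vavilov and Ambegaokar \cite{VA1} studied it for an electron with diffusion constant $D$ in a wire of length $L$, exposed to the Nyquist noise of a resistance $R_{\rm eff}$. They found that weak localization saturates below $T_q=De^2R_{\rm eff}/L^2$. They later withdrew this result, because a single-particle treatment omits the exclusion principle \cite{VA2}. For long wires, the classical theory of dephasing \cite{AAK} is now known to receive only small quantum corrections in the weakly localized regime \cite{VA2,AAG,MDSA}.

This leaves open what the model really does at low temperature. Since $R_{\rm eff}$ cannot exceed the resistance of the wire, $T_q$ lies far below the Thouless energy $E_{\rm Th}=\hbar D/L^2$ in a metallic sample. There the wire is a single coherent scatterer, and perturbation theory contains powers of $\ln T$ which describe Coulomb blockade. The treatments of weak localization in this range that we know of stop at low order in the interaction \cite{BLF} or exponentiate a dephasing rate \cite{Treiber}. For short conductors with tunnel barriers it has also been argued that dephasing survives at $T=0$ \cite{GZ}. Our aim is to sum the logarithms and follow the magnetoconductance to $T=0$.

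We combine two known tools. The first is the renormalization of transmission eigenvalues, found by Kindermann and Nazarov \cite{KN} for a small resistance and by Bagrets and Nazarov \cite{BN} for an isolated island. These authors applied it to diffusive conductors without interference corrections. The second is Nazarov's theory of the statistics of these eigenvalues \cite{N1}. Closest to the present work is Ref.~\cite{N2}, which gives the weak localization shift and the fluctuations of the effective charging energy of an island, with logarithmic accuracy.

Our results are Eq.~(\ref{main1}) for a large conductance, Eqs.~(\ref{rescale}) and (\ref{main2}) for the blockaded wire, and Eqs.~(\ref{main3}) and (\ref{main4}) for the crossover to $T=0$ in weak fields. They are asymptotic in the large Drude conductance, and they are derived by the loop expansion and the replica $\sigma$ model, not as mathematical theorems. As in Ref.~\cite{VA1}, the uniform fluctuating field is the only interaction. Zeeman splitting and spin-orbit scattering are left out.

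The Hamiltonian, with $\hbar=k_B=1$, is
\begin{equation}
H=\sum_j\left[\frac{1}{2m_e}\Big({\bf p}_j-e{\bf A}({\bf r}_j)-\hat{\bf x}\,\frac{\varphi}{L}\,\chi({\bf r}_j)\Big)^2+U({\bf r}_j)\right]+H_R .
\label{H}
\end{equation}
The sum runs over all electrons of the wire and its two reservoirs. The function $\chi$ is one in the wire and zero outside, $U$ is the impurity potential, and ${\bf A}$ describes a static magnetic field $B$. The voltage across the wire is $\dot\varphi/e$, and $H_R$ is the oscillator bath of the resistor. This is the model of Ref.~\cite{VA1} for many fermions, in another gauge. We cut off the fluctuations of $\varphi$ at a frequency $\omega_c$, as a shunt capacitor would, and take $T\ll\omega_c\ll E_{\rm Th}$. This range contains $T_q$ for a good conductor.

We define the conductance $G$ of the wire so that the dc resistance of the circuit is $R+1/G$, and write
\begin{equation}
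G=\frac{2e^2}{h}\,g,\qquad z=\frac{2e^2}{h}R,\qquad b^2=\frac{L^2}{D\tau_B}.
\end{equation}
Here $1/\tau_B\propto B^2$ is the usual magnetic decay rate of the Cooperon. The Drude value of $g$ is $g_0\gg1$. The weak localization correction is $\Delta g=\langle g(b)\rangle-\langle g(\infty)\rangle$, where the brackets denote the impurity average and both terms are taken at the same $T$.

Below $E_{\rm Th}$ scattering in the wire is instantaneous, and the electrons can be integrated out for each impurity configuration \cite{N2,KN,FKLS}. A channel with transmission eigenvalue $\cT$ contributes to the imaginary-time action, per spin,
\begin{equation}
S_\cT=-\frac12\Tr\ln\Big[1+\frac{\cT}{4}\big(\{\hat s,e^{i\varphi}\hat s e^{-i\varphi}\}-2\big)\Big]
=-\ln\det(1-\cT AA^\dagger).
\end{equation}
The operator $\hat s$ is the sign of the fermionic Matsubara frequency, and $A$ is the block of $e^{i\varphi}$ that connects the two signs. If $e^{i\varphi}=\sum_lf_le^{i\omega_l\tau}$ with $\omega_l=2\pi Tl$, then $A_{jk}=f_{j+k+1}$ for $j,k\ge0$. The full action is
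\begin{equation}
S=\frac2z\sum_{m>0}m|\varphi_m|^2+2\sum_nS_{\cT_n}.
\label{S}
\end{equation}
The impurities and the magnetic field enter it only through the numbers $\cT_n$.

We need the flow of Refs.~\cite{KN,BN} for arbitrary $z$, so we derive it. Add to a slow $\varphi$ a fast mode $ae^{i\omega_m\tau}+{\rm c.c.}$ Then $A\to(1-|a|^2)A+iaW$, where $W_{jk}=f_{j+k+1-m}$. Terms proportional to $a$ or $a^2$ drop out of all traces at large $m$. Because $|e^{i\varphi}|=1$, both $W$ and $W^\dagger$ map small indices isometrically onto indices near $m$, where $A$ vanishes. Moreover $\Tr WW^\dagger=\sum_l(m+l)|f_l|^2=m$. With $C=(1-\cT AA^\dagger)^{-1}$, the change of the action is therefore
\begin{align}
\delta S_\cT/|a|^2&=\cT\Tr C(WW^\dagger-2AA^\dagger)+\cT^2\Tr CWA^\dagger CAW^\dagger\nonumber\\
&=\cT\big[m+\Tr(C-1)-2\Tr CAA^\dagger\big]+\cT^2\Tr CAA^\dagger\nonumber\\
&=m\cT-2\cT(1-\cT)\,\partial S_\cT/\partial\cT .
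\end{align}
The first term, together with the resistor, gives $|a|^2$ the mean value $\epsilon/2m$, with $\epsilon$ defined below. The second term then amounts to a shift of $\cT$. As the cutoff $E$ is lowered,
\begin{equation}
\frac{d\cT_n}{d\ln E}=\epsilon\,\cT_n(1-\cT_n),\qquad
\epsilon=\frac{z}{1+zg},\qquad g=\sum_n\cT_n(E).
\label{flow}
\end{equation}

The solution is $\cT_n(E)=\xi\cT_n/(1-\cT_n+\xi\cT_n)$, where $\cT_n$ now denotes the bare value and $d\ln\xi=\epsilon\,d\ln E$. We put $\xi=\cos^2\theta$ and introduce
\begin{equation}
\Lambda(\theta)=\sum_n\ln(1-\cT_n\sin^2\theta).
\end{equation}
Stopping the flow at $E=T$, we have for each sample
\begin{equation}
g=\frac{d\Lambda}{d\ln\xi},\qquad
\ln\frac{T}{\omega_c}=\frac1z\ln\xi+\Lambda .
\label{sol}
\end{equation}

We must check that this one-loop result suffices for $\Delta g$, which is smaller than $g$ by a factor $1/g$. Each vertex of Eq.~(\ref{S}) is linear in the sums $P_k=\sum_n\cT_n^k(E)\le g$, and each propagator carries a factor $\epsilon$. The $j$-loop term of $dg/d\ln E$ is thus $\epsilon^{j-1}$ times a polynomial in the bounded quantities $\epsilon P_k$. The flow covers a range of $\ln E$ of order $1/\epsilon$, so the two-loop term changes $g$ by an amount of order unity. So does the nonlogarithmic one-loop term, which includes real inelastic processes \cite{thermal}. However, the field changes $\epsilon P_k$ only by $O(\epsilon)$. Both terms therefore cancel from $\Delta g$, up to $\epsilon$ times powers of logarithms. Since $\epsilon\le\min(z,1/g)$, Eq.~(\ref{sol}) may be used if either $g\gg1$ or $z\ll1$.

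The statistics of $\Lambda$ are those of noninteracting electrons. They are generated by the $\sigma$ model with twisted boundary conditions \cite{N1,Rejaei}:
\begin{equation}
\Big\langle\exp\sum_{\alpha=1}^r\Lambda(\theta_\alpha)\Big\rangle=\int{\cal D}Q\,e^{-S_\sigma},\qquad
S_\sigma=\frac{g_0}{16}\int_0^1dx\,\Tr\Big\{(\partial_xQ)^2-\frac{b^2}{4}[\tau_3,Q]^2\Big\}.
\label{sigma}
\end{equation}
Here $r\to0$, $Q\in{\rm Sp}(4r)/{\rm Sp}(2r)\times{\rm Sp}(2r)$, $Q(0)=\sigma_3$, and $Q(1)=\sigma_3\cos2\hat\theta+\sigma_1\sin2\hat\theta$ with $\hat\theta={\rm diag}(\theta_\alpha)$. The Pauli matrices $\sigma$ and $\tau$ act in the retarded-advanced and time-reversal spaces. The saddle point is $\sigma_3$ rotated by $e^{-i\sigma_2\hat\theta x}$, and its action is $g_0\sum_\alpha\theta_\alpha^2$. In the rotating frame the fluctuations have the action
\begin{equation}
\frac{g_0}{16}\int_0^1dx\,\Tr\Big\{(\partial_x\delta Q)^2-\{\sigma_2\hat\theta,\delta Q\}^2-\frac{b^2}{4}[\tau_3,\delta Q]^2\Big\}.
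\end{equation}

The off-diagonal block of $\delta Q$ is $Y_0+i\sum_j\tau_jY_j$, with real $r\times r$ matrices $Y$. The Cooperons are $Y_1$ and $Y_2$. Their eigenvalues are $\pi^2k^2+b^2-(\theta_\alpha\pm\theta_\beta)^2$ with $k\ge1$, the upper sign for the symmetric part and the lower for the antisymmetric part. The diffusons $Y_3$ and $Y_0$ have the same eigenvalues without $b^2$, with the two signs interchanged for $Y_0$. The Gaussian integral gives
\begin{equation}
\ln\Big\langle\exp\sum_\alpha\Lambda(\theta_\alpha)\Big\rangle
=\sum_\alpha\big[-g_0\theta_\alpha^2+w_b(\theta_\alpha)\big]
+\sum_{\alpha,\beta,\pm}\Big[w_0\Big(\frac{\theta_\alpha\pm\theta_\beta}{2}\Big)+w_b\Big(\frac{\theta_\alpha\pm\theta_\beta}{2}\Big)\Big],
\label{gen}
\end{equation}
where
\begin{equation}
w_b(\theta)=-\frac12\sum_{k\ge1}\ln\Big(1-\frac{4\theta^2}{\pi^2k^2+b^2}\Big)
=\frac12\ln\frac{\mu\sinh b}{b\sinh\mu},\qquad \mu=\sqrt{b^2-4\theta^2}.
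\label{w}
\end{equation}
The single sum shows that $\langle\Lambda\rangle=-g_0\theta^2+w_b(\theta)$. To find the variance we give $p$ replicas the angle $\theta$ and the other $r-p$ the angle zero. The double sum becomes $p^2(v_0+v_b)$, with $v_b(\theta)=w_b(\theta)-4w_b(\theta/2)$. At $b=0$ and small $\theta$, where $\Lambda\simeq-\theta^2\sum_n\cT_n$, these expressions reproduce the known values $\Delta g=-1/3$ and ${\rm var}\,g=2/15$ \cite{Beenakker}.

We can now solve Eq.~(\ref{sol}) for $g\gg1$ and any $z$. Using $d/d\ln\xi=-\frac12\cot\theta\,d/d\theta$, we have at leading order
\begin{equation}
g=g_0\theta\cot\theta,\qquad
\ln\frac{\omega_c}{T}=g_0\theta^2-\frac2z\ln\cos\theta .
\label{lead}
\end{equation}
On cooling, $\theta$ grows from $0$ towards $\pi/2$. A small addition $\delta\Lambda$ shifts $\ln\xi$ at fixed $T$ by $-\epsilon\,\delta\Lambda$, so that
\begin{equation}
\delta g=\frac{d\,\delta\Lambda}{d\ln\xi}-\eta F\,\delta\Lambda,\qquad
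\eta=\frac{RG}{1+RG},\qquad
F=\frac{d\ln g}{d\ln\xi}=\frac12\Big(\frac1{\sin^2\theta}-\frac{\cot\theta}{\theta}\Big).
\end{equation}
Inserting $\langle\delta\Lambda\rangle=w_b$, we obtain our first result,
\begin{equation}
\Delta g=-\theta\cot\theta\Big(\frac{\coth\mu}{\mu}-\frac1{\mu^2}\Big)
-\frac{\eta F}{2}\ln\frac{\mu\sinh b}{b\sinh\mu},\qquad \mu^2=b^2-4\theta^2 .
\label{main1}
\end{equation}
The neglected terms are of order $1/g$, up to powers of $\ln(g_0/g)$. The angle $\theta$ is fixed by the ratio $g/g_0$, so there is no adjustable parameter.

At $\theta=0$, Eq.~(\ref{main1}) is the standard correction for a coherent wire. Dephasing would add a positive term $L^2/D\tau_\varphi$ to $\mu^2$, whereas the circuit adds $-4\theta^2$. If we define a lifetime $\tau(T)$ by the pole of $\Delta g$ nearest to zero field, at $1/\tau_B=-1/\tau$, then
\begin{equation}
\frac1{\tau(T)}=\frac{D}{L^2}\,(\pi^2-4\theta^2).
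\label{tau}
\end{equation}
This starts at the escape rate $\pi^2D/L^2$ and \emph{decreases} on cooling. For $g\ll g_0$ it equals $8(g/g_0)D/L^2$.

In zero field Eq.~(\ref{main1}) reduces to
\begin{equation}
\Delta g=-\frac12\Big[1-F+\eta F\ln\frac{2\theta}{\sin2\theta}\Big]
\simeq-\frac13+\frac{1-5\eta}{45}\,\epsilon\ln\frac{\omega_c}{T},
\label{zero}
\end{equation}
where the last form holds for $\theta\ll1$. The scale $T_q$ plays no role. Since $F\le1/2$, the magnitude of Eq.~(\ref{zero}) never falls below $1/4$. If $R$ is much less than the resistance of the wire, $\Delta g$ crosses over from $-1/3$ to $-1/4$. If $R$ exceeds a quarter of that resistance, cooling takes $|\Delta g|$ above its value for noninteracting electrons. For $1\ll g\ll g_0$ and $b\ll1$ we find
\begin{equation}
\Delta g=-\frac14\Big[\frac{g}{g+t}+\eta\ln\frac{\pi^2g_0}{4(g+t)}\Big],\qquad t=\frac{g_0b^2}{8}.
\label{narrow}
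\end{equation}
The field scale of the dip thus shrinks as $\sqrt{G(T)}$.

At still lower temperatures $g\lesssim1$, and for $z\gtrsim1$ the loop expansion fails. The field dependence can nevertheless be found, in the limit $g_0\to\infty$ at fixed $b>0$. Stop the flow at a fixed angle $\theta_*$ whose conductance $g_*$ satisfies $1\ll g_*\ll g_0\min(1,b^2)$. By Eq.~(\ref{sol}) this happens at the energy $E_*=\omega_c\,\xi_*^{1/z}e^{\Lambda(\theta_*)}$. For $T\ll E_*$,
\begin{equation}
g=\Phi_z\big(\{\cT_n(E_*)\},\,T/E_*\big).
\end{equation}
We do not know the function $\Phi_z$, but it does not contain the field. Higher loops above $E_*$ modify its arguments in a way that is field independent as $g_*\to\infty$, as shown after Eq.~(\ref{sol}). The eigenvalues $\cT_n(E_*)$ are encoded in the differences
\begin{equation}
\Lambda(\theta)-\Lambda(\theta_*)=\sum_n\ln\big[1-(1-\xi/\xi_*)\cT_n(E_*)\big],\qquad \xi\lesssim\xi_* .
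\end{equation}

We therefore need Eq.~(\ref{sigma}) with $p$ angles close to $\pi/2$ and the rest zero. Some diffusons then become soft, but the Cooperons keep the gap $b^2$ and stay Gaussian. Their determinant does not depend on the soft diffusons, which are rotations commuting with $\tau_3$. Up to $O(g_*/g_0b^2)$ it does not depend on the individual angles either. By Eq.~(\ref{gen}) it equals $\exp[pw_b(\pi/2)+p^2v_b(\pi/2)]$.

This factor is the generating function of one independent Gaussian variable $X$, added to $\Lambda(\theta)$ for all $\theta$ near $\pi/2$. Such a variable leaves the $\cT_n(E_*)$ unchanged and multiplies $E_*$ by $e^X$. Hence, as an equality of probability distributions valid for every $z$,
\begin{equation}
G(T;b)\overset{d}{=}G(Te^{-X};\infty),\qquad
\langle X\rangle=w_b(\pi/2),\qquad {\rm var}\,X=2v_b(\pi/2).
\label{rescale}
\end{equation}
The logarithmic growth of these cumulants at small $b$ is the effect found for the charging energy in Ref.~\cite{N2}.

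As $T\to0$ a generic sample approaches the tunneling fixed point, where $G\propto T^z$ \cite{IN,fixed}. The typical conductance $G_{\rm typ}=\exp\langle\ln G\rangle$ then obeys
\begin{equation}
\lim_{T\to0}\frac{G_{\rm typ}(b)}{G_{\rm typ}(\infty)}=e^{-z\langle X\rangle}
=\left[\frac{b\,\sinh\sqrt{b^2-\pi^2}}{\sqrt{b^2-\pi^2}\,\sinh b}\right]^{z/2}.
\label{main2}
\end{equation}
The unknown function $\Phi_z$ has dropped out. For $g_0^{-1/2}\ll b\ll1$ the ratio is $(b/\sqrt2\pi)^z$, so the zero-temperature magnetoconductance follows the nonanalytic law $|B|^z$.

It remains to treat the weakest fields, $t\sim1$, when $g\lesssim1$. We do so for $z\ln g_0\ll1$; the product $zg_0$ may still be large. The flow (\ref{flow}) then holds at all temperatures. The random and field-dependent parts of $\Lambda$ are $O(\ln g_0)$, so they change $\ln\xi$ only by $O(z\ln g_0)$. With $y_n=\pi g_0\sqrt{1-\cT_n}$ and $u=\pi g_0\cos\theta$, Eq.~(\ref{sol}) becomes, for $u\ll\min(g_0,1/z)$,
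\begin{equation}
g=\sum_n\frac{u^2}{u^2+y_n^2},\qquad
u=\pi g_0\,e^{\pi^2zg_0/8}\Big(\frac{T}{\omega_c}\Big)^{z/2}.
\label{gu}
\end{equation}
We now need the density of the $y_n$ on the scale of their mean spacing, which is $\pi$.

At $\theta=\pi/2$ the saddle point of Eq.~(\ref{sigma}) is degenerate \cite{Kamenev}. Every path $Q=\sigma_3\cos\pi x+V\sin\pi x$ with $V^2=1$ and $\{V,\sigma_3\}=0$ has the same gradient energy. For $p$ twisted replicas these $V$ form the group ${\rm Sp}(2p)$. All other modes have stiffness of order $g_0$. Moving the end point by $\delta Q=2\sigma_1\cos\hat\theta$ changes the action by $(g_0/8)\Tr(\delta Q\,\partial_xQ)_{x=1}$. Adding the magnetic term, we get
\begin{equation}
S_\sigma={\rm const}-\frac14\Tr\hat u\sigma_1V-\frac{t}{16}\Tr[\tau_3,V]^2 .
\label{zeromode}
\end{equation}

This is the zero-dimensional $\sigma$ model for the crossover between the symmetry classes CI and AIII. By the usual equivalence of such models with random matrices \cite{AZ}, the $y_n$ are distributed as the scaled small singular values of a large $N\times N$ matrix
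\begin{equation}
M=e^{-s/2}M_0+\sqrt{1-e^{-s}}\,M_1 .
\end{equation}
Here $M_0$ is complex symmetric with weight $e^{-\Tr M_0^\dagger M_0/2}$, and $M_1$ is complex with weight $e^{-\Tr M_1^\dagger M_1}$. If $\lambda$ is an eigenvalue of $M^\dagger M$, then $y=2\sqrt{N\lambda}$ and $t=Ns$. The two numerical factors are fixed by the matching to Eqs.~(\ref{lead}) and (\ref{narrow}) given below.

Ensembles of this kind have been solved with Pfaffians \cite{FNH}, and the density that we need has a short derivation. As functions of $s$ the eigenvalues move as free fermions, with orbitals $\phi_j=L_j(\lambda)e^{-\lambda/2}$ and energies $j=0,1,\dots$, where $L_j$ are the Laguerre polynomials. Their distribution is $P_s=\Psi_0\,e^{-s({\cal H}-{\cal E}_0)}(P_0/\Psi_0)$. Here ${\cal H}$ is the fermion Hamiltonian, with ground state $\Psi_0$ and ground-state energy ${\cal E}_0$. The initial distribution is $P_0\propto\prod_{i<j}|\lambda_i-\lambda_j|\prod_ie^{-\lambda_i/2}$, so $P_0/\Psi_0$ is constant for ordered $\lambda_i$.

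Take $N$ even. By de Bruijn's formula \cite{dB}, the overlap of this constant with the Slater determinant of an ordered set $J$ of orbitals is the Pfaffian, over $j,k\in J$, of
\begin{equation}
\int_0^\infty\!\!\int_0^\infty d\lambda\,d\lambda'\,{\rm sgn}(\lambda'-\lambda)\,\phi_j(\lambda)\phi_k(\lambda')
=4(-1)^{j+k}\,{\rm sgn}(k-j).
\end{equation}
We used $\int_\lambda^\infty\phi_k=2\phi_k+4\sum_{j<k}(-1)^{k-j}\phi_j$. The Pfaffian of ${\rm sgn}(k-j)$ is one, so at time $s$ the set $J$ has amplitude proportional to $\prod_{j\in J}(-e^{-s})^j$. Only the ground state and the single excitations $j\to k$ contribute to the density, the latter with the fermionic sign $(-1)^{N-1-j}$. Thus
\begin{equation}
\rho(\lambda)=\sum_{j<N}\phi_j^2-\sum_{j<N}e^{sj}\phi_j\sum_{k\ge N}(-1)^ke^{-sk}\phi_k .
\end{equation}
For $N\to\infty$ we have $\phi_j\to J_0(y\sqrt{j/N})$, and the alternating sum tends to half its first term. The density in $y$ is
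\begin{equation}
\rho(y)=y\int_0^1q\,dq\,\Big[J_0^2(qy)-\frac12e^{-t(1-q^2)}J_0(qy)J_0(y)\Big].
\label{rho}
\end{equation}

We insert this into Eq.~(\ref{gu}) and use $\int_0^\infty y\,dy\,J_0(qy)J_0(q'y)/(y^2+u^2)=I_0(qu)K_0(q'u)$ for $q\le q'$. The result is
\begin{equation}
\langle g\rangle=\frac{u^2}{2}\big[I_0(u)K_0(u)+I_1(u)K_1(u)\big]
-\frac{u^2}{2}K_0(u)\int_0^1q\,dq\,e^{-t(1-q^2)}I_0(qu).
\label{main3}
\end{equation}
The second term is $\Delta g$. In zero field it equals $-\frac12uI_1(u)K_0(u)$. For $u\gg1$ the first term tends to $u/2$ and the second to $-u/[4(u+2t)]$, in agreement with Eqs.~(\ref{lead}) and (\ref{narrow}) at small $\eta$. This fixes the scales of $y$ and $t$. The Lorentzian shape and its height $1/4$ are independent checks.

The strict limit $T\to0$ at fixed $z$ needs one more step. The mean is then dominated by rare samples in which one reflection probability $\varrho=1-\cT_1$ is as small as $\xi$, and in these samples $\Lambda$ is anomalously large in magnitude. For them $g=\xi/(\xi+\varrho)$ and $e^\Lambda=(\xi+\varrho)\Pi$, where $\Pi=\prod_{n>1}(1-\cT_n)$. Equation (\ref{sol}) gives
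\begin{equation}
\varrho=(1-g)\,g^{\kappa-1}\Big(\frac{T}{\omega_c\Pi}\Big)^{\kappa},\qquad \kappa=\frac{z}{1+z}.
\end{equation}
By Eq.~(\ref{rho}) the density of $\varrho$ at zero is $\rho_0=(\pi g_0/2)^2[1-(1-e^{-t})/2t]$. Since $\int g\,d\varrho=\int_0^1\varrho\,dg$,
\begin{equation}
\langle g\rangle\to\frac{\rho_0\,\langle\Pi^{-\kappa}\rangle_{\varrho=0}}{\kappa(1+\kappa)}\Big(\frac{T}{\omega_c}\Big)^\kappa .
\end{equation}
This exceeds the contribution $\propto T^z$ of ordinary samples. Higher loops cannot reverse the inequality, because $z$ and $\kappa$ are the exact exponents of a nearly closed and a nearly open channel \cite{KF}. The field changes $\langle\Pi^{-\kappa}\rangle$ only by a factor $1+O(z\ln g_0)$. For $z\ln g_0\ll1$ we therefore arrive at
\begin{equation}
\lim_{T\to0}\frac{\langle G(b)\rangle}{\langle G(\infty)\rangle}=1-\frac{1-e^{-t}}{2t},\qquad t=\frac{g_0L^2}{8D\tau_B}.
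\label{main4}
\end{equation}
The limit $u\to0$ of Eq.~(\ref{main3}) gives the same ratio. In zero field it is $1/2$: weak localization, which began as a correction of relative size $1/3g_0$, removes half of the mean conductance. The narrowing of the dip stops at $1/\tau_B\sim E_{\rm Th}/g_0$. This is the level spacing of the wire, and it does not depend on $R$.

The calculation has limits. We have not solved the corner in which $z\ln g_0\gtrsim1$ while both $g$ and $t$ are of order unity or less, and we have not treated bath modes above $E_{\rm Th}$. The regime $g\lesssim1$ requires temperatures exponentially small in $g_0$, so the most accessible prediction is the logarithmic term of Eq.~(\ref{zero}), with its change of sign at $RG=1/4$. Finally, we do not explain the saturation seen in long wires \cite{MJW}, for which dilute magnetic impurities are one established mechanism \cite{Pierre}.

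To summarize, we have followed weak localization in a wire coupled to a resistor from below the Thouless energy to absolute zero. The environment blocks the poorly transmitting channels first and leaves the current to the nearly open ones, which are the most sensitive to time-reversal symmetry. The magnetoconductance therefore becomes sharper and relatively larger on cooling, until at $T=0$ it is of the order of the conductance itself.

\begin{thebibliography}{99}
\bibitem{fixed} This fixed point is stable for every $z>0$. For $z\ll1$, Eq.~(\ref{flow}) shows that generic samples reach it. For larger $z$ we make the standard assumption that they do. Equation (\ref{main2}) uses this assumption; Eq.~(\ref{rescale}) does not.
\end{thebibliography}

\end{document}
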